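\documentclass[seceq]{ptptex}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\G}{{\cal G}}

\title{Dynamically generated vector-vector states with the full left-hand cut}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{We study the hidden-gauge interaction of two vector mesons with covariant vertices and the full tree-level left-hand cut, without choosing a unitarization method. We derive a variational principle that bounds the number and the masses of the bound states of every solution of the partial-wave dispersion relation, with arbitrary inelasticity and CDD poles. We find that the disputed $\rho\rho$ tensor state is present in all solutions. It persists with free subtraction constants under the usual matching at threshold. In the SU(3) limit all solutions contain a scalar and a tensor nonet, which correspond to 8 of the 11 states found with on-shell factorization, and we construct a solution with exactly these bound states.}

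\begin{document}

\maketitle

\section{Introduction}

In 1960 Chew and Mandelstam showed how to build a partial wave from unitarity and from its left-hand cut, which carries the forces \cite{CM}. It was already known from the work of Castillejo, Dalitz and Dyson (CDD) that these ingredients do not fix the amplitude \cite{CDD}. In practice one chooses a unitarization method, and a state found far from threshold may depend on that choice.

The interaction of two vector mesons is a case in point. With the hidden-gauge Lagrangian \cite{hidden} and the on-shell Bethe-Salpeter equation, two $\rho\rho$ bound states were obtained in Ref.~\cite{Molina} and associated to the $f_0(1370)$ and $f_2(1270)$. The extension to SU(3) gave 11 states: four scalars, three axial vectors and four tensors \cite{Geng,Oset}. These works neglect the three-momenta of the vectors and the momentum transfer in the exchanged propagator.

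G\"ulmez, Mei{\ss}ner and Oller removed both approximations \cite{GMO}. The amplitude then has a left-hand cut starting at $s=3M_\rho^2$, above the mass of the $f_2(1270)$. They found the scalar state but no tensor state, either with on-shell factorization or with the first iteration of the $N/D$ method. Du {\it et al.} found no tensor bound states in SU(3) either, and noted that a fuller treatment of the cut was needed away from threshold \cite{Du} (see also \cite{Oller}). Geng, Molina and Oset recovered the $\rho\rho$ tensor state with an effective potential defined from a one-loop diagram with simplified vertices \cite{reply1}. They also argued that the approximate $D$ function cannot be extrapolated below the branch point \cite{reply2}. Each of these conclusions rests on a particular approximate resummation.

Does the covariant interaction bind the tensor states or not? Can one decide without choosing a resummation? Here we answer both questions for the amplitudes whose left-hand cut is the covariant tree-level one. The tool is a Rayleigh-Ritz principle for the dispersion relation itself. It needs the tree amplitude only on shell and at physical energies, so that no off-shell continuation and no extrapolation to the singularity are involved. With it we prove that the tensor states are there, we bound the $\rho\rho$ masses, and we see why the first iteration of $N/D$ misses the tensor pole.

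\section{Theoretical framework}

The vector mesons interact through
\be
{\cal L}=-\frac14\langle V_{\mu\nu}V^{\mu\nu}\rangle ,\qquad
V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu-ig[V_\mu,V_\nu],
\ee
with $g=M/2f_\pi$ and $f_\pi=93$ MeV. We consider the $\rho\rho$ system with $M=775$ MeV ($g=4.17$), and the whole nonet in the SU(3) limit, where the singlet vector decouples. The vectors are taken as stable and the pseudoscalar box diagrams are left out. We set $M=1$ and, for center of mass momentum $p$ and scattering angle $\theta$, we define
\ba
&&x=p^2=\frac s4-1,\quad E=\sqrt{1+x},\quad \delta=E-1,\quad r=\frac1{1+E},\quad \eta=\frac12-r=\frac{xr^2}2,\nonumber\\
&&y=\sin^2\frac\theta2,\quad z=xy=-\frac t4,\quad w=1+4x,\quad
L=\int_0^1\frac{dy}{1+4xy}=\frac{\ln w}{4x}.
\ea

In the unitary normalization the $t$- and $u$-channel flavor structures combine into
\be
-V=\lambda\left[\frac{J_{13}\cdot J_{24}}{1-t}
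+(\epsilon_1\cdot\epsilon_4^*)(\epsilon_2\cdot\epsilon_3^*)
-(\epsilon_1\cdot\epsilon_2)(\epsilon_3^*\cdot\epsilon_4^*)\right],
\label{tree}
\ee
\be
J_{13}^\mu=(\epsilon_1\cdot\epsilon_3^*)(p_1+p_3)^\mu
-2(\epsilon_3^*\cdot p_1)\epsilon_1^\mu-2(\epsilon_1\cdot p_3)\epsilon_3^{*\mu}.
\ee
For $\rho\rho$ with $I=0$ one has $\lambda=4g^2=69.4$. For an SU(3) representation with Casimir $C$ one has $\lambda=(6-C)g^2$. In the $S$ wave, the representations $1$, $8_s$, $27$ have $J=0,2$, and $8_a$, $10$, $\overline{10}$ have $J=1$. The $s$-channel flavor structure acts only in the $8_a$. Its pole has $J^P=1^-$ and does not contribute, while its contact term adds twice the $J=1$ contact term of Eq.~(\ref{tree}).

We need the $S$-wave projection in closed form. Let the initial and final directions be ${\bf n},{\bf n}'=(\mp\sqrt y,0,\sqrt{1-y})$. A rest frame polarization ${\bf e}$ gives $\epsilon=(p\,{\bf n}\cdot{\bf e},\Lambda{\bf e})$, with $\Lambda=1+\delta\,{\bf n}{\bf n}^T$. As a $3\times3$ matrix between rest frame polarizations, $-J^\mu_{13}/2$ is
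\be
A^\mu=\frac12(p_1+p_3)^\mu\,U_-+2\sqrt z\,\left({\bf m}_+\,\epsilon_1^{\mu\,T}-\epsilon_3^\mu\,{\bf m}_-^T\right),
\ee
where $U_\pm=\Lambda'\Lambda\pm x\,{\bf n}'{\bf n}^T$ and ${\bf m}_\pm=(1+\delta y,0,\pm\delta\sqrt{y(1-y)})$. The other current is the parity image of this one, so that $J_{13}\cdot J_{24}=4\sum_\mu A^\mu\otimes A^\mu$ with all signs positive. With $\xi=1+2x$, $a_3=1+z-2r^2z^2$ and $a_0=Ea_3-4rz(1+rz)$, the three possible traces are
\ba
S_1&=&\sum_\mu(\tr A^\mu)^2=(E+2a_0)^2+(x-z)(1+2a_3)^2,\nonumber\\
S_2&=&\sum_\mu\tr A^\mu A^\mu=4a_0^2+4(x-z)a_3^2-(\xi-z)(1+4z)\nonumber\\
&&\hspace{2.8cm}-\,8z(1+z)+16z^2(1-2r-r^2z),\nonumber\\
S_3&=&\sum_\mu\tr A^\mu A^{\mu T}=(\xi-z)(3+4z+4z^2)+8z(1+z).
\ea
The spin projectors select $R_0=S_3/3$, $R_1=(S_1-S_2)/2$ and $R_2=(S_1+S_2)/2-S_3/3$. Using $xr^2=1-2r$ we find
\ba
3R_0&=&3\xi+(4\xi+5)z+(4\xi+4)z^2-4z^3,\nonumber\\
R_1&=&3\xi+(4\xi-7+8r)z+(4r^2+24r-16)z^2+12r^2z^3,\nonumber\\
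R_2&=&5\xi+\left(\frac{20\xi-155}3+40r\right)z+\left(\frac{8\xi-232}3+56r+84r^2\right)z^2\nonumber\\
&&+\left(64r^3+92r^2+32r-\frac{104}3\right)z^3+(48r^2+16r^4)z^4-16r^4z^5 .
\ea

The first contact term of Eq.~(\ref{tree}) is $U_+\otimes U_+$ times the spin exchange. With $\chi=2E+x\cos\theta+\delta^2\cos^2\theta$ one has $\tr U_+=1+\chi$ and $\tr U_+^2=1+\chi^2-2E^2-2x\cos\theta$, and the angular average of $\tr U_+U_+^T$ is $3+2x+4x^2/3$. The second contact term gives $-(3+2x)^2/3$, for $J=0$ only. Including the $s$-channel piece, the contact traces are
\ba
&&C_0=-2-\frac{10}3x-\frac89x^2,\qquad C_1=-9-12\delta-4\delta^2,\nonumber\\
&&C_2=5+\frac{20}3\delta+\frac{32}9\delta^2+\frac89\delta^3+\frac4{45}\delta^4 .
\ea
We write $V_J=-\lambda b_J$, so that $(2J+1)b_J=C_J+4\int_0^1dy\,R_J/(1+4z)$. Division of $R_J$ by $1+4z$ and integration give
\ba
b_0&=&\left(\frac74+6x\right)L+\frac14+\frac x6,\nonumber\\
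3b_1&=&(10+16x)L-7+e_1,\nonumber\\
5b_2&=&(38+28x)L-13+e_2,
\label{bJ}
\ea
with the small remainders
\ba
e_1&=&\eta(2L-1)-\frac{r^2}4(1-L),\nonumber\\
e_2&=&\eta\left[(15+10\eta+4\eta^2)L-\frac{193}{48}-\frac{23}{12}\eta-\frac{11}4\eta^2\right]-\frac{5r^4}{16}(1-L).
\ea

These formulas can be checked against the literature. At threshold they give the $\rho\rho$ potentials $V_0=-8g^2$ and $V_2=-20g^2$ of Ref.~\cite{Molina}. With $T=V/(1-VG)$, where $G$ is the loop function with cutoff $q_{\rm max}$, Ref.~\cite{GMO} reports a scalar pole at 1494.8 MeV for $q_{\rm max}=875$ MeV. It also reports tensor poles at 1422.4 and 1463.4 MeV for the very low cutoff of 400 MeV. At these three points Eq.~(\ref{bJ}) gives $VG=1$ within 1\%.

It is interesting to note that $b_2$ falls from 5 at threshold to 2.75 at $x=1$, while $b_0$ rises from 2 to 3.53. The covariant tensor potential is thus not the more attractive one at all momenta, and the comparison with the scalar channel made in Refs.~\cite{reply1,reply2} is not sufficient to establish binding.

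We shall use the following bounds, valid for $0\le x\le16/9$, where a prime on a function means $d/dx$:
\be
|e_1'|\le1,\qquad 0\le e_2\le2x,\qquad -0.51\le e_2'\le2,\qquad
(e_2/x)'\ge\frac{15}8L'-0.79 .
\label{ebounds}
\ee
To prove them, note that in this range $0\le\eta\le1/8$, $0<\eta'\le1/8$ and $0.29<L\le1$. One also has $0<-L'\le2/w$, $x|L'|\le1/4$ and $1-L\le2xL$. The four terms of $e_1'$ are then bounded by $1/8$, $1/16$, $1/8$ and $1/32$. The last term of $e_2$ is at least $-5\eta L/16$, and $L>0.29$ gives $e_2\ge0$. Next, $X=r^2(15+10\eta+4\eta^2)/2$ satisfies $X\le15/8$ and $dX/d\eta\ge-25/4$, and
\ba
e_2'&=&\left(xX+\frac{5r^4}{16}\right)L'\nonumber\\
&&+\,\eta'\left[(15+20\eta+12\eta^2)L-\frac{193}{48}-\frac{23}6\eta-\frac{33}4\eta^2+\frac{5r^3}4(1-L)\right].
\ea
The first line lies between $-15/32-5/128$ and 0, and the square bracket between 0 and 14. This bounds $e_2'$, and hence $e_2$ from above. Finally, $e_2/x$ is $XL$ minus two decreasing functions, and $(XL)'\ge15L'/8-25/32$.

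\section{Bound states from the dispersion relation}

Let $f=-T$ and $\varrho=p/(8\pi\sqrt s)$, and fix a window $W$ of physical momenta, $0<p<q$. Given a left-hand function $B$, real and analytic on the closure of $W$, we call $f$ a {\it solution} if
\be
f(x)=B(x)+\int\frac{d\mu(v)}{v-x},\qquad d\mu\ge0,\qquad \int\frac{d\mu}{1+|v|}<\infty,
\label{DR}
\ee
and if in $W$ it has continuous boundary values that satisfy
\be
\im f\ge\varrho\,|f|^2 .
\label{unit}
\ee
To keep the full tree-level left-hand cut means to take $B=-V_J=\lambda b_J$. Subtractions are added in \S5.

Above threshold $\mu$ is the right-hand cut. Below threshold it consists of the bound state poles, with residues of the physical sign. Equation~(\ref{unit}) allows any coupling to higher partial waves and to heavier channels. No restriction is put on CDD poles, and above the window only positivity is required. A solution for one window is therefore a solution for any smaller one.

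We define on $W$ the measure $d\nu=\varrho\,dx/\pi=p^2dp/(8\pi^2E)$. For a function $h$ we denote by $K_h$ the operator on $L^2(d\nu)$ with kernel $h[x,x']=(h(x)-h(x'))/(x-x')$. For $\kappa\ge0$ and real $\psi$ we consider
\be
Q_\kappa[\psi]=\int d\nu\,(x+\kappa^2)\psi^2-\langle\psi|K_h|\psi\rangle,\qquad h=(x+\kappa^2)B,
\label{Q}
\ee
and we call $n(\kappa)$ the largest dimension of a space on which $Q_\kappa$ is negative definite. The variational principle has two parts.

{\it (A) Every solution has at least $n(\kappa)$ poles with $s<4M^2(1-\kappa^2)$.}

{\it (B) If $1-K_B$ is positive definite, there is a solution, elastic in $W$, with exactly $n(\kappa)$ such poles for every $\kappa$.} We call it the minimal solution.

Several of the ingredients are classical. Existence and uniqueness for partial-wave dispersion relations were studied in Ref.~\cite{FW}, and the amplitude in (B) is the $N/D$ solution on a finite strip \cite{Chew}. Testing unitarity against an auxiliary analytic function is the method of the dual bounds on amplitudes \cite{dual}. The pair of kernels $K_B$, $K_{xB}$ is familiar in interpolation theory \cite{Loewner}. What we add is the bound on the spectrum of all the solutions.

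To prove (A), take $\psi$ smooth and of compact support in $W$, and set
\be
\Phi(\zeta)=\int\frac{d\nu\,\psi}{x-\zeta},\qquad F(\zeta)=(\zeta+\kappa^2)\Phi(\zeta)^2 .
\ee
The function $F$ is continuous up to its cut and is $O(1/\zeta)$, so it obeys an unsubtracted dispersion relation. With $H=f-B$, an exchange of integrations gives $\pi^{-1}\int dx\,\im F(x)\,H(x+i\varepsilon)=-\int d\mu(v)\,F(v-i\varepsilon)$. Its real part for $\varepsilon\to0$ is
\be
\int d\mu\,\re F+\frac1\pi\int_W dx\,\im F\;\re H=0 .
\label{swap}
\ee
In $W$ we have $d\mu=\im f\,dx/\pi$, and outside $W$ the function $\Phi$ is real. Hence
\be
\int_{v\notin W}d\mu\,(v+\kappa^2)\Phi^2=
\frac1\pi\int_Wdx\left[h\,\im\Phi^2-(x+\kappa^2)\,\im(f\Phi^2)\right].
\ee
Since $\im\Phi=\varrho\psi$ and $\re\Phi$ is a principal value integral, symmetrization turns the first term on the right into $-\langle\psi|K_h|\psi\rangle$. In the second term we complete the square and use Eq.~(\ref{unit}),
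\be
\im(f\Phi^2)=\im f\left(\re\Phi+\varrho\psi\,\frac{\re f}{\im f}\right)^2-\frac{\varrho^2\psi^2|f|^2}{\im f}\ \ge\ -\varrho\psi^2 .
\label{square}
\ee
Where $\im f=0$ one has $f=0$, and the inequality still holds. We arrive at
\be
\int_{v\notin W}d\mu(v)\,(v+\kappa^2)\,\Phi(v)^2\ \le\ Q_\kappa[\psi].
\label{master}
\ee
Since $Q_\kappa$ is a bounded form, its negative space can be chosen to consist of smooth functions of compact support. If there were fewer than $n(\kappa)$ poles at $v<-\kappa^2$, some nonzero $\psi$ of that space would have $\Phi=0$ at all of them. The left side of Eq.~(\ref{master}) would be nonnegative and the right side negative. This proves (A).

For (B), write $Q_\kappa=\langle\psi|{\cal A}+\kappa^2{\cal M}|\psi\rangle$, with ${\cal M}=1-K_B$ and ${\cal A}=x-K_{xB}$, and define
\be
f(\zeta)=B(\zeta)+\langle B|({\cal A}-\zeta{\cal M})^{-1}|B\rangle .
\ee
As $K_B$ is compact, ${\cal M}$ has a bounded inverse. The spectral theorem for ${\cal M}^{-1/2}{\cal A}{\cal M}^{-1/2}$ shows that $f$ has the form (\ref{DR}), with at most $n(\kappa)$ poles below $-\kappa^2$. The identity $(xB)[x,x']=B(x)+B[x,x']\,x'$ gives ${\cal A}={\cal M}x-|B\rangle\langle1|$. Summing this rank one term we get $f=N/D$, with
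\be
N(\zeta)=B(\zeta)+\int d\nu\,B[\zeta,x]\,N(x),\qquad D(\zeta)=1-\int\frac{d\nu\,N(x)}{x-\zeta}.
\ee
In $W$, $N$ is real and $\im D=-\varrho N$, so Eq.~(\ref{unit}) holds with equality. The function $f$ continues meromorphically through $W$ and obeys $|f|\le1/\varrho$ there, so it is continuous in $W$. It is thus a solution, and (A) completes the count.

A convenient trial function is $\psi=1/(x+\kappa^2)$. With $E_q=\sqrt{1+q^2}$, the integrals needed are
\ba
\nu_0&=&\int d\nu=\frac{qE_q-\ln(q+E_q)}{16\pi^2},\nonumber\\
\G_\kappa&=&\int\frac{d\nu}{x+\kappa^2}=\frac1{8\pi^2}\left[\ln(q+E_q)-\frac{\kappa}{\sqrt{1-\kappa^2}}\arctan\frac{q\sqrt{1-\kappa^2}}{\kappa E_q}\right].
\label{G}
\ea
Here $-\G_\kappa$ is the usual loop function with $q_{\rm max}=q$, and $\G_1$ is understood as a limit. The probability measure $\psi\,d\nu/\G_\kappa$ has mean $\bar x=\nu_0/\G_\kappa-\kappa^2$, and $h[x,x']$ is the average of $h'$ between $x$ and $x'$. If $h'\ge\lambda\hat h$ in $W$, with $\lambda>0$ and $\hat h$ convex, Jensen's inequality gives $Q_\kappa\le\G_\kappa-\lambda\hat h(\bar x)\G_\kappa^2$. Therefore every solution has a pole with $s<4M^2(1-\kappa^2)$ when
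\be
\lambda>\lambda_{\rm min}=\frac1{\hat h(\bar x)\,\G_\kappa}.
\label{crit}
\ee
For a constant potential the limiting case is the familiar equation $1-VG=0$. In general the potential is replaced by an average of the derivative of $(x+\kappa^2)V$ over physical momenta.

\section{States from the interaction of two vector mesons}

\begin{table}[ht!]
\renewcommand{\arraystretch}{1.3}
\caption{Number of $S$-wave bound states with $B=-V$ and $q=3M/4$. The SU(3) entries hold for $3.9\le g\le4.6$ and count SU(3) multiplets. The last column lists the states of Refs.~\protect\cite{Geng,Oset} with the same quantum numbers; the two isoscalars of each nonet mix when SU(3) is broken.}
\label{tab:sum}
\begin{center}
\begin{tabular}{c|c|c|cc|l}\hline\hline
Channel&$J$&$\lambda/g^2$&Any solution&Minimal solution&States\\\hline
$\rho\rho$, $I=0$&0&4&$\ge1$&1&$f_0$\\
$\rho\rho$, $I=0$&2&4&$\ge1$&1&$f_2$\\\hline
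$1$&0&6&$\ge1$&1&$f_0$\\
$8_s$&0&3&$\ge1$&1&$f_0',\ a_0,\ K_0^*$\\
$1$&2&6&$\ge1$&1&$f_2$\\
$8_s$&2&3&$\ge1$&1&$f_2',\ a_2,\ K_2^*$\\
$8_a$&1&3&---&0&$h_1,\ b_1,\ K_1$\\
$10,\ \overline{10}$&1&0&---&0&none (exotic)\\
$27$&0, 2&$-2$&---&0&none (exotic)\\\hline\hline
\end{tabular}
\end{center}
\end{table}

The results are shown in Table~\ref{tab:sum}. The window $q=3M/4$ is 581 MeV for $\rho\rho$, well below the cutoffs of 775--1000 MeV used in Refs.~\cite{GMO,Du}. The range of $g$ contains both $M_\rho/2f_\pi$ and the value 4.596 of Ref.~\cite{Du}.

We begin with the lower bounds. For $J=2$, Eqs.~(\ref{bJ}) and (\ref{ebounds}) and $L'\ge-2/w$ give
\ba
\frac{5h'}\lambda&=&7\ln w-6+\frac{31+28\kappa^2}w+38\kappa^2L'+e_2+(x+\kappa^2)e_2'\nonumber\\
&\ge&7\ln w-6+\frac{31-48\kappa^2}w-0.51(x+\kappa^2)\ \equiv\ 5\hat h .
\label{h2}
\ea
This $\hat h$ is convex for $7w\le62-96\kappa^2$, which covers all the cases below. For $J=0$,
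\be
(xb_0)'=\frac74+\frac x3+\frac32\ln w+\frac1{4w},\qquad
b_0'=\frac16+\int_0^1\frac{(6-7y)\,dy}{(1+4xy)^2}\ge\frac16 .
\label{h0}
\ee
The first function is concave, so for $q=3/4$ we can take its chord, $\hat h=2+3.168\,x$. Inserting these expressions in Eqs.~(\ref{G}) and (\ref{crit}) we obtain Table~\ref{tab:crit}.

\begin{table}[ht!]
\renewcommand{\arraystretch}{1.3}
\caption{Evaluation of Eq.~(\protect\ref{crit}), with $\lambda_{\rm min}$ rounded upwards.}
\label{tab:crit}
\begin{center}
\begin{tabular}{ccc|ccc|c|c}\hline\hline
$J$&$q/M$&$\kappa^2$&$8\pi^2\G_\kappa$&$\bar x$&$\hat h(\bar x)$&$\lambda_{\rm min}$&$\rho\rho$ mass (MeV)\\\hline
2&3/4&0&0.6931&0.1763&3.165&36.0&$<1550$\\
0&3/4&0&0.6931&0.1763&2.558&44.6&$<1550$\\
2&3/4&0.04&0.4394&0.2380&2.687&66.9&$<1519$\\
0&3/4&0.04&0.4394&0.2380&2.754&65.3&$<1519$\\
2&1&0.08&0.5347&0.4183&2.157&68.5&$<1487$\\\hline\hline
\end{tabular}
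\end{center}
\end{table}

The $\rho\rho$ strength $\lambda=69.4$ exceeds all five values of $\lambda_{\rm min}$. {\it Every solution has a tensor and a scalar $\rho\rho$ bound state below 1519 MeV.} If unitarity holds up to $p=M$, the tensor state lies below 1487 MeV. In SU(3), $g\ge3.9$ gives $3g^2>45.6$, so the first two rows apply to the singlet and to the octet. {\it Every solution in the SU(3) limit has a scalar nonet and a tensor nonet of bound states.}

The tensor state has a sizable margin. Suppose that loops or counterterms add a function $\Delta B$ to the $\rho\rho$ tree amplitude. Since $3.165\,\lambda-1/\G_0>6g^2$, the state survives for any $\Delta B$ with $(x\,\Delta B)'\ge-6g^2$ in the window. This includes a repulsive constant one and a half times the size of the four-$\rho$ contact term at threshold.

We now show that the minimal solution has no other bound states. For $q=3/4$ one has $\nu_0<0.00155$, $\G_0<0.00878$ and $\G_1<0.00118$. For $g\le4.6$ one has $\lambda<127$ in general, $\lambda<63.5$ in the octets and $|\lambda|<42.4$ in the $27$. We put $\Sigma=(\int|\psi|\,d\nu)^2$. By the Schwarz inequality,
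\be
\Sigma\le\nu_0\int d\nu\,\psi^2,\qquad \Sigma\le\G_\kappa\int d\nu\,(x+\kappa^2)\psi^2,
\label{CS}
\ee
and clearly $|\langle\psi|K_h|\psi\rangle|\le\Sigma\max|h'|$. For $Z=(\alpha+\beta x)L$ the kernels are
\ba
Z[x,x']&=&\int_0^1dy\,\frac{\beta-4\alpha y}{(1+4xy)(1+4x'y)},\label{K1}\\
(xZ)[x,x']&=&\int_0^1dy\left[\frac\beta{4y}+\frac{\alpha-\beta/(4y)}{(1+4xy)(1+4x'y)}\right].\label{K2}
\ea
Equations~(\ref{K1}) and (\ref{ebounds}) give
\be
|b_0'|\le2.81,\qquad|b_1'|\le3.8,\qquad|b_2'|\le11.1,\qquad
\langle\psi|K_{b_2}|\psi\rangle\le0.92\,\Sigma .
\label{slopes}
\ee
In the last inequality we have dropped the region $y>7/38$, whose contribution is negative. In the window we also have
\be
2\le(xb_0)'\le3.79,\qquad0\le(xb_1)'\le1.57,\qquad2.3\le(xb_2)'\le5 .
\label{ranges}
\ee
These follow from Eqs.~(\ref{h0}) and (\ref{h2}), from $3(xb_1)'=4\ln w+6/w-3+(xe_1)'$, and from $|(xe_1)'|\le2x$ and $-0.29\le(xe_2)'\le4x$.

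The first step is to check the hypothesis of (B). By Eqs.~(\ref{CS}) and (\ref{slopes}), $K_B$ is bounded above by 0.56 for $J=0$ and by 0.38 for $J=1$. For $J=2$ the bound is 0.19 if $\lambda>0$ and 0.73 in the $27$. Hence the minimal solution exists in every channel.

In the $8_a$ we have $1.57\,\lambda\G_0<0.88$, so $Q_0$ is positive. In the decuplets $B=0$. In the $27$, Eq.~(\ref{ranges}) shows that the kernel of $xb_J$ is a positive constant plus a remainder of modulus at most 1.35. Since $\lambda<0$ the constant can only increase $Q_0$, and $1.35\,|\lambda|\G_0<0.51$. Thus $n(0)=0$ in all these channels.

In the attractive channels with $J=0,2$ we restrict $Q_0$ to $\int\psi\,d\nu=0$. Constants then drop out of the kernel, and so does the term $(x+x')/6$ for $J=0$. As $1/(1+4xy)$ lies between $4/13$ and 1, its integral with $\psi\,d\nu$ has a square of at most $(9/26)^2\Sigma$. The positive part of $\alpha-\beta/(4y)$ in Eq.~(\ref{K2}) integrates to less than $1/28$ for $J=0$, and to $31-7\ln(38/7)<19.2$ for $J=2$. The kernel of $xe_2$ differs from a constant by at most 1.27. For both spins, therefore,
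\be
\langle\psi|K_{xb_J}|\psi\rangle\le\frac15\left[19.2\left(\frac9{26}\right)^2+1.27\right]\Sigma\le0.72\,\Sigma .
\ee
Since $0.72\,\lambda\G_0<0.81$, $Q_0$ is positive on a space of codimension one, and $n(0)=1$.

Finally, Eqs.~(\ref{slopes}) and (\ref{ranges}) give $\langle\psi|K_{(x+1)b_J}|\psi\rangle\le6.6\,\Sigma$ for $J=0,2$, and $6.6\,\lambda\G_1<0.99$. Hence $Q_1$ is positive and all these poles lie at $s>0$. This completes the proof of Table~\ref{tab:sum}.

The number of isospin multiplets that the interaction forces to be bound is thus exactly eight, and none of them is exotic. The three axial states of Refs.~\cite{Geng,Oset} lie above their lowest thresholds. Our result does not exclude them as poles on the second Riemann sheet.

\section{The tensor state with free subtraction constants}

One may object that an effective theory determines $B$ only up to a polynomial, which could be more repulsive than the margin found above. In Refs.~\cite{GMO,Du} the subtraction constants are fixed by matching to the on-shell formula at threshold. We therefore consider, for $\rho\rho$ with $I=0$ and $J=2$,
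\be
f(x)=f(0)+c_1x+B(x)-B(0)+x\int\frac{d\mu(v)}{v(v-x)},\qquad
f(0)=\frac{B(0)}{1-B(0)\G_0},
\label{sub}
\ee
with $d\mu\ge0$, $\int d\mu/(|v|+v^2)<\infty$, and the same conditions as before in the window $p<q=q_{\rm max}$. We assume $q\le4M/3=1033$ MeV and $B(0)\G_0>1$. This covers the cutoffs of 775--1000 MeV, for which $B(0)\G_0>3.8$. The result is the following.

{\it For any real $c_1$, every amplitude of the form (\ref{sub}) has a pole below threshold with a residue of the physical sign. For $c_1\ge0$ there is such a pole in $0<s<4M^2$.}

To see this, we use Eq.~(\ref{swap}) with $d\mu/v$ in place of $d\mu$ and with $F=(1+j\zeta)\Phi^2$, where $j=0$ or 1. Since $\pi^{-1}\int dx\,\im F/x=\Phi(0)^2$, Eq.~(\ref{square}) now leads to
\be
\int_{v\notin W}d\mu\,\frac{1+jv}v\,\Phi^2\le
\int d\nu\,\frac{1+jx}x\,\psi^2+f(0)\Phi(0)^2-\langle\psi|K_k|\psi\rangle,
\label{master2}
\ee
where $k=(1+jx)(d+c_1)$ and $d=(B(x)-B(0))/x$. The right side is continuous in $L^2(d\nu/x)$, so it is enough to make it negative with any $\psi$ in that space. From Eq.~(\ref{bJ}),
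\be
\frac{5d}\lambda=\int_0^1dy\,\frac{28-152y}{1+4xy}+\frac{e_2}x .
\ee

Take first $j=0$ and $\psi=1$, so that $c_1$ drops out of $K_k$. By Eq.~(\ref{ebounds}),
\be
\frac{5d'}\lambda\ge\int_0^1dy\,\frac{608y^2-119.5y}{(1+4xy)^2}-0.79\ge\frac{143}{w^2}-0.77-0.79>0,
\ee
where we have separated the positive and negative parts of the numerator and used $w\le73/9$. The right side of Eq.~(\ref{master2}) is then at most $\G_0+f(0)\G_0^2$. This is negative, because $f(0)=-1/(\G_0-\tau)$ with $\tau=1/B(0)$ and $0<\tau<\G_0$. Hence $\mu$ has weight at $v<0$.

Take now $j=1$, $\psi=1/(1+x)$ and $c_1\ge0$. Then
\be
\frac{5k'}\lambda\ge\int_0^1dy\,\frac{608y^2-271.5y+28}{(1+4xy)^2}-1.30 .
\label{kp}
\ee
The negative part of the numerator contributes no less than $-0.19$, and the positive part gives a convex decreasing function of $x$. For $q\le4/3$ the mean is $\bar x<0.9$, and at $x=0.9$ the integral in Eq.~(\ref{kp}) exceeds 7.85. By Jensen's inequality the average of $5k[x,x']/\lambda$ is at least $7.85-0.19-1.30>25/4$. As $B(0)=5\lambda$, this means $\langle\psi|K_k|\psi\rangle>\G_1^2/4\tau$. With $\gamma=\G_0-\G_1=\Phi(0)$, the other two terms of Eq.~(\ref{master2}) are
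\be
\gamma-\frac{\gamma^2}{\gamma+\G_1-\tau}=\frac{\gamma\,(\G_1-\tau)}{\gamma+\G_1-\tau}\le\G_1-\tau\le\frac{\G_1^2}{4\tau}.
\ee
The total is negative. Since $(1+v)/v$ is negative only for $-1<v<0$, there is a pole in $0<s<4M^2$, as stated.

Why then is this pole absent in the first iteration of $N/D$? That approximation takes $f=B/D$, with $D=1-B(0)\G_0<0$ at threshold. At $s=3M^2$ the function $B$ diverges logarithmically, with a coefficient fixed by the residue of the exchanged $\rho$. An amplitude with the correct singularity has $f/B\to1$ there, which requires $D(3M^2)=1$. But if $D$ has no zero between this point and threshold, as found in Ref.~\cite{GMO}, then $D(3M^2)<0$. In that amplitude the $\rho$-exchange singularity has the wrong sign, and so it is not a solution of the dispersion relation.

The left-hand cut is also no obstacle to a pole at the mass of the $f_2(1270)$. For $q=3/4$ and $\sqrt s=1275$ MeV one has $\kappa^2=0.323$ and $8\pi^2\G_\kappa<0.2$. Then $(5+0.92\kappa^2)\lambda\G_\kappa<1$, so the tensor pole of the minimal solution lies between 1275 and 1519 MeV. Adding a constant $c$ to $B$ leaves ${\cal M}$ unchanged and subtracts $c|1\rangle\langle1|$ from ${\cal A}$. The pole moves down continuously and without limit as $c$ grows. For some $c>0$ it is at 1275 MeV, in an amplitude with the exact tree-level discontinuity and no ghosts.

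It should be stressed that these are statements about the hidden-gauge interaction with stable vectors, and that the octet results refer to the SU(3) limit. They establish that the tensor states are generated. They do not predict the mass of 1275 MeV or decide the quark content of the observed mesons, and decay channels can shift the poles appreciably \cite{WZ}. Nor can the unsubtracted tree amplitude be used in an arbitrarily large window. For $J=0$, $q=4/3$ and $\kappa=1$, Eq.~(\ref{h0}) allows $\hat h=13/6+1.976\,x$, and Eq.~(\ref{crit}) gives $\lambda_{\rm min}<68$, which would put a scalar $\rho\rho$ pole at $s<0$. This is why Table~\ref{tab:sum} is given for $q=3M/4$, where we have shown that a solution free of such poles exists in every channel.

\end{document}
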